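\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm,natbib}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\X}{\overline{\mathcal{X}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Hp}{\mathcal{H}_+}
\newcommand{\runin}[1]{\vspace{5pt}\noindent{\bf #1}}

\begin{document}

\title{Convergence Rates for Stein Control Functionals\\ from a One-Step Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Control functionals reduce Monte Carlo error by subtracting from the integrand a kernel interpolant whose integral is known through Stein's method.
Oates, Cockayne, Briol and Girolami bounded the mean square error of these estimators by combining scattered data approximation theory with a covering estimate for random points.
We give a short proof that needs neither.
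Lagrange interpolation on a line shows that one well-placed sample contracts the expected interpolation error, and the rate follows from a scalar recursion.
The argument covers both independent and Markov chain samples.
It also removes the loss of $\epsilon$ in the exponent and the restriction to well-spread samples.
\end{abstract}

\section{Introduction}

Suppose that a distribution $\Pi$ on a bounded subset of $\mathbb{R}^d$ can be sampled, and that the gradient of its log-density can be evaluated.
The control functional method of \cite{OGC} then estimates
$$
\int f \dd\Pi
$$
in two stages.
The first $m$ of $n$ samples are used to interpolate $f$ by a function of known integral, and the other $n-m$ are used to average the residual.

\runin{Main Contribution:}
The main result of \citet[Thms.~1 and 2]{OCBG} concerns the mean square error of this estimator, restricted to the event that the first $m$ samples have a small fill distance.
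It gives the rate
$$
O\big( (n-m)^{-1} m^{-2\frac{a \wedge b}{d} + \epsilon} \big), \qquad \epsilon > 0,
$$
where $a$ and $b$ measure the smoothness of the density and of the kernel.
We give an elementary proof of this bound under the same assumptions, with $\epsilon = 0$ and without the restriction.
Two side points in the original formulation cannot be kept as written: a convention for singular kernel matrices, and exact unbiasedness along a single Markov chain.
Sec.~\ref{commentary} gives a counterexample to each.

\runin{Technical Contribution:}
The usual way to bound an interpolation error at $\bm{x}$ is to find enough samples near $\bm{x}$, in general position, to reproduce multivariate polynomials.
We ask for just one sample $\bm{z}$ near $\bm{x}$.
For a function $g$ with two bounded derivatives, for instance,
$$
g(\bm{x}) = \tfrac{4}{3}\, g(\bm{z}) - \tfrac{1}{3}\, g\big(\bm{x} + 4(\bm{z}-\bm{x})\big) + O(\|\bm{z}-\bm{x}\|_2^2).
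$$
If $g$ is the residual then $g(\bm{z}) = 0$.
The second point is not a sample, but its weight is small, and the residual there is controlled by the \emph{other} samples.
So, unless the root mean square error is already of order $\|\bm{z}-\bm{x}\|_2^2$, the sample $\bm{z}$ reduces it by a fixed factor.
Multiplying this gain by the probability of drawing such a $\bm{z}$ gives a recursion in $m$, whose solution is the rate.

\runin{Relation to Earlier Proofs:}
\cite{OCBG} invoke Thm.~11.13 of \cite{Wendland}, which rests on the theory of local polynomial reproduction, and then bound the moments of the fill distance by a six-step grid argument.
Sharp covering estimates are available from \cite{RS}.
Later analyses of kernel quadrature, such as \cite{Barp} and \cite{BRS}, also pair an error bound for dense point sets with a covering estimate.
The closest work is that of \cite{KS} and \cite{KNS}, who obtain rates without logarithmic loss for Sobolev functions and independent points.
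Their methods could be used to remove $\epsilon$ in the independent case, so the novelty we claim there is the proof.
They apply polynomial reproduction on locally adapted cubes or cones, and \cite{KNS} control the sizes of the cones with grids at dyadic scales.
The proof below has no multivariate polynomials, fill distance, grid or union bound.

Several of its ingredients have precedents.
Restriction to a ray of the cone is used for polynomials in \citet[Ch.~3]{Wendland}, and line sections are used for smooth functions with prescribed zeros by \cite{Yomdin}.
Trading a small multiple of a function against its highest derivative is the idea of the Landau--Kolmogorov inequalities.
A recursion for an expected residual, of a different kind and for adaptively drawn nodes, appears in \cite{EM}.
For Markov chains we adapt the separation distance argument of \cite{AD} and the covariance inequality of \cite{Ibragimov}, proving both in the form needed.

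\runin{Outline:}
Sec.~\ref{methods} defines the estimator and states the results, and Sec.~\ref{conclusion} concludes.
All proofs are in Sec.~\ref{supplement}.

\section{Methods} \label{methods}

\subsection{Set-up and Notation}

Let $\mathcal{X} \subset \mathbb{R}^d$ be open and bounded, with closure $\X$, and let $\Pi$ be a distribution on $\X$ with Lebesgue density $\pi$.
A function is in $C^j(\X)$ if it is continuous and its partial derivatives up to order $j$ extend continuously from the interior of $\X$ to $\X$.
Let $\mathcal{H}$ be the reproducing kernel Hilbert space (RKHS) of a kernel $k$ on $\X$.
We keep the labels that \cite{OCBG} give to their assumptions.
For some integers $a,b \geq 0$:
\begin{enumerate}
\item[(A1)] $\pi \in C^{a+1}(\X)$.
\item[(A3)] The derivatives $\partial_{\bm{x}}^{\nu} \partial_{\bm{x}'}^{\nu} k(\bm{x},\bm{x}')$, $|\nu| \leq b+1$, are continuous on $\X \times \X$.
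\item[(A5)] $\pi > 0$ on $\X$.
\item[(A7)] There are $\theta \in (0,\pi/2)$ and $r > 0$ such that each $\bm{x} \in \X$ is the apex of a cone
$$
\mathcal{C}(\bm{x},r) := \{ \bm{x} + \bm{v} : \|\bm{v}\|_2 \leq r, \; \bm{v}^\top \bm{\xi}(\bm{x}) \geq \|\bm{v}\|_2 \cos\theta \} \subseteq \X,
$$
where $\bm{\xi}(\bm{x})$ is a unit vector.
\end{enumerate}
Shrinking the cones if necessary, we take $r \leq 1$.
Put $s := a \wedge b = \min(a,b)$.
The letter $C$ denotes finite constants that do not depend on $f$, $m$ or $n$.

\subsection{Control Functionals}

The Stein operator is $\mathbb{S}_\pi[\bm{\phi}] := \nabla \cdot \bm{\phi} + \bm{\phi} \cdot \nabla \log \pi$.
Fix $c > 0$, and let $\Hp$ consist of the functions $g = \beta + \mathbb{S}_\pi[\bm{\phi}]$ with $\beta \in \mathbb{R}$ and $\bm{\phi} \in \mathcal{H}^d$.
Its squared norm $\|g\|^2$ is the least value of $\beta^2/c + \|\bm{\phi}\|_{\mathcal{H}^d}^2$ over such representations.
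This is the RKHS with kernel $k_+ = c + k_0$, where
$$
k_0(\bm{x},\bm{x}') := \sum_{i=1}^d \big(\partial_{x_i} + \partial_{x_i} \log\pi(\bm{x})\big) \big(\partial_{x_i'} + \partial_{x_i'} \log\pi(\bm{x}')\big) k(\bm{x},\bm{x}').
$$
The assumption on the integrand is:
\begin{enumerate}
\item[(A6)] $f \in \Hp$.
\end{enumerate}

For $1 \leq m < n$, split the samples into $\mathcal{D}_0 = \{\bm{x}_1,\dots,\bm{x}_m\}$ and $\mathcal{D}_1 = \{\bm{x}_{m+1},\dots,\bm{x}_n\}$.
Let $f_m$ be the element of $\Hp$ of least norm that agrees with $f$ on $\mathcal{D}_0$; repeated points have no effect on it.
The estimator is
$$
I_{m,n} := \int f_m \dd\Pi + \frac{1}{n-m} \sum_{i=m+1}^n \big( f(\bm{x}_i) - f_m(\bm{x}_i) \big).
$$
In terms of the residual $e := f - f_m$, its error is
\begin{equation} \label{error}
I_{m,n} - \int f \dd\Pi = \frac{1}{n-m} \sum_{i=m+1}^n \Delta_i, \qquad \Delta_i := e(\bm{x}_i) - \int e \dd\Pi .
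\end{equation}
Since $f_m$ is the orthogonal projection of $f$ onto the span of $k_+(\cdot,\bm{x}_1),\dots,k_+(\cdot,\bm{x}_m)$, the residual vanishes on $\mathcal{D}_0$ and satisfies $\|e\| \leq \|f\|$.

\subsection{The Power Function}

We use one standard fact about kernels \citep[Lemma~4.34 and Cor.~4.36]{SC}.
Under (A3), the elements of $\mathcal{H}$ are $b+1$ times continuously differentiable in the interior of $\X$, and for $|\nu| \leq b+1$ the functionals $\phi \mapsto \partial^\nu \phi(\bm{x})$ are bounded, with inner products $\partial_{\bm{x}}^{\nu} \partial_{\bm{x}'}^{\nu} k(\bm{x},\bm{x}')$.
These inner products are uniformly continuous, so $\mathcal{H}$ embeds continuously in $C^{b+1}(\X)$.
By (A1,5), $\nabla\log\pi$ is $C^a(\X)$, so the product rule embeds $\Hp$ continuously in $C^s(\X)$.
Hence there is $0 < B < \infty$ such that
\begin{equation} \label{smooth}
\|g\| \leq 1/B \quad \Longrightarrow \quad |g| \leq 1 \;\text{ and }\; |(\bm{v} \cdot \nabla)^s g| \leq \|\bm{v}\|_2^s \;\text{ on } \X, \text{ for all } \bm{v} \in \mathbb{R}^d .
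\end{equation}

For a finite set $Z \subset \X$, define the (rescaled) power function
$$
p_Z(\bm{x}) := \sup\{ |g(\bm{x})| \;:\; \|g\| \leq 1/B, \;\; g = 0 \text{ on } Z \}.
$$
It takes values in $[0,1]$, it can only decrease when $Z$ grows, and
\begin{equation} \label{power}
|e(\bm{x})| \leq B \|f\| \, p_{\mathcal{D}_0}(\bm{x}).
\end{equation}
It is jointly measurable in $\bm{x}$ and the points of $Z$, because $B p_Z(\bm{x})$ is the distance from $k_+(\cdot,\bm{x})$ to the span of $\{k_+(\cdot,\bm{z})\}_{\bm{z} \in Z}$, which is an infimum of continuous functions.

\subsection{Theoretical Results}

Assumptions (A1,3,5--7) are in force throughout.

\subsubsection{The Case of Independent Samples}

The first lemma is deterministic and describes the effect of one extra point.

\begin{lemma} \label{one point}
Let $s \geq 1$ and $\lambda := 2^s$.
There are weights $w_1,\dots,w_{s-1} \geq 0$, with sum at most $\frac12$, such that the following holds.
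If $\bm{x} \in \X$, $t \in [0,1]$ and $\bm{z} \in \mathcal{C}(\bm{x}, \frac{tr}{s\lambda})$, then the points $\bm{y}_j := \bm{x} + j\lambda(\bm{z} - \bm{x})$, $1 \leq j < s$, lie in $\X$, and for every finite $Z \subset \X$,
$$
p_{Z \cup \{\bm{z}\}}(\bm{x}) \leq t^s + \sum_{j=1}^{s-1} w_j \, p_Z(\bm{y}_j).
$$
\end{lemma}

\noindent The points $\bm{y}_j$ do not depend on $Z$.
We can therefore average over $Z$, which leads to a recursion and to the next bound.

\begin{lemma} \label{decay}
If the samples are independent draws from $\Pi$, then
$$
\sup_{\bm{x} \in \X} \E[ p_{\mathcal{D}_0}(\bm{x})^2 ] \leq C m^{-2s/d}.
$$
\end{lemma}

\noindent This gives Thm.~1 of \cite{OCBG} in a stronger form.

\begin{theorem} \label{independent}
If the samples are independent draws from $\Pi$, then $I_{m,n}$ is unbiased and, for all $1 \leq m < n$,
\begin{equation} \label{rate}
\E\left[ \left( I_{m,n} - \int f \dd\Pi \right)^2 \right] \leq C \|f\|^2 \, (n-m)^{-1} m^{-2 \frac{a \wedge b}{d}}.
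\end{equation}
\end{theorem}

\subsubsection{The Case of Non-Independent Samples}

Now let $\bm{x}_1,\bm{x}_2,\dots$ be a Markov chain on $\X$ with any initial law, whose transition kernel $P$ is reversible with respect to $\Pi$.
Write $|\mu|$ for the variation of a signed measure $\mu$, and assume uniform ergodicity:
\begin{enumerate}
\item[(A8)] There are $R < \infty$ and $\rho \in (0,1)$ with $|P^j(\bm{x},\cdot) - \Pi|(\X) \leq R\rho^j$ for all $\bm{x} \in \X$ and $j \geq 0$.
\end{enumerate}
The recursion still applies, with a fixed number of steps of the chain in place of one draw.

\begin{lemma} \label{decay chain}
Under (A8), the bound of Lemma~\ref{decay} holds for the chain, uniformly in the initial law.
\end{lemma}

\begin{theorem} \label{dependent}
Under (A8), the bound (\ref{rate}) holds for the chain, uniformly in the initial law, and the bias of $I_{m,n}$ is at most $C \|f\| (n-m)^{-1} m^{-s/d}$ in modulus.
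If instead $\mathcal{D}_1$ comes from a stationary run of the chain that is independent of $\mathcal{D}_0$, then (\ref{rate}) holds and $I_{m,n}$ is unbiased.
\end{theorem}

\subsection{Commentary} \label{commentary}

\runin{On the Assumptions:}
Conditions (A2) and (A$\bar{2}$) of \cite{OCBG} follow from (A1,5).
They also assume a piecewise smooth boundary, on which $\pi(\bm{x}) k(\bm{x},\cdot)$ vanishes; the latter is their (A4).
This gives $\int \mathbb{S}_\pi[\bm{\phi}] \dd\Pi = 0$ and so makes $\int f_m \dd\Pi$ computable, but the error bounds do not require it.

\runin{On Singular Kernel Matrices:}
\cite{OCBG} replace the interpolant by zero when the kernel matrix of the distinct points of $\mathcal{D}_0$ is singular, although their proof uses the interpolation property.
We keep the interpolant, which always exists under (A6).
The two definitions agree when the matrix is invertible, so (\ref{rate}) holds for either one on that event.
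On the other event the replacement can destroy the rate.
Take $\pi = 1$ on $[0,1]$, $k(x,x') = x(1-x)x'(1-x')$ and $f(x) = 1-2x$.
Then $k_+$ has rank two, and for every $m \geq 3$ the replacement gives plain Monte Carlo.

\runin{On Unbiasedness:}
Read literally, Thm.~2 of \cite{OCBG} also asserts unbiasedness along a single chain.
This is false, even at stationarity, because $\mathcal{D}_1$ depends on $\mathcal{D}_0$.
Take any kernel satisfying (A4) with $k_0 \not\equiv 0$, and let $P(\bm{x},\cdot) = \frac12 \delta_{\bm{x}} + \frac12 \Pi$, $f = 1$, $m = 1$ and $n = 2$.
Then $e = 1 - k_+(\cdot,\bm{x}_1)/k_+(\bm{x}_1,\bm{x}_1)$ vanishes at $\bm{x}_1$, so the bias is
$$
-\frac12 \E \int e \dd\Pi = -\frac12 \E\left[ \frac{k_0(\bm{x}_1,\bm{x}_1)}{c + k_0(\bm{x}_1,\bm{x}_1)} \right] < 0.
$$
Thm.~\ref{dependent} gives the corrected statement, and the mean square rate is unaffected.

\section{Conclusion} \label{conclusion}

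The convergence rate of control functionals follows from the effect of one sample on the expected error at one point.
The samples need not be shown to cover the domain, and this is why neither a logarithmic loss nor a condition on the fill distance appears.
The kernel enters the estimates only through (\ref{smooth}), and we make no claim that the exponent is optimal for a particular space $\Hp$.

\section{Supplement} \label{supplement}

\subsection{Proofs for Independent Samples}

\begin{proof}[Proof of Lemma \ref{one point}]
Let $g$ have norm at most $1/B$ and vanish on $Z \cup \{\bm{z}\}$.
For $0 \leq \tau \leq s\lambda$, the point $\bm{x} + \tau(\bm{z}-\bm{x})$ lies in the convex body $\mathcal{C}(\bm{x},r) \subseteq \X$.
By (\ref{smooth}), the function $u(\tau) := g(\bm{x} + \tau(\bm{z}-\bm{x}))$ is $C^s$ on this interval, with $|u^{(s)}| \leq (t/\lambda)^s$.

Interpolate $u$ at the $s$ nodes $1, \lambda, 2\lambda, \dots, (s-1)\lambda$ by a polynomial of degree less than $s$, and evaluate at $0$.
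The node $1$ contributes nothing, since $u(1) = g(\bm{z}) = 0$.
The Lagrange weight of the node $j\lambda$ has modulus
$$
w_j := \frac{1}{j\lambda - 1} \prod_{\substack{1 \leq i < s \\ i \neq j}} \frac{i}{|i-j|} = \frac{1}{j\lambda - 1} \binom{s-1}{j},
\qquad \text{so} \qquad
\sum_{j=1}^{s-1} w_j \leq \frac{2^{s-1} - 1}{2^s - 1} \leq \frac12 .
$$
The Lagrange remainder is at most $\sup |u^{(s)}| / s!$ times the product $(s-1)!\,\lambda^{s-1}$ of the nodes, and hence at most $t^s$.
Therefore
$$
|g(\bm{x})| = |u(0)| \leq t^s + \sum_j w_j |g(\bm{y}_j)| \leq t^s + \sum_j w_j \, p_Z(\bm{y}_j).
$$
Take the supremum over $g$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{decay}]
The case $s = 0$ is the bound $p_Z \leq 1$, so let $s \geq 1$.
For $m \geq 0$ put
$$
\alpha_m := \sup_{\bm{x} \in \X} \big( \E[ p_{\{\bm{x}_1,\dots,\bm{x}_m\}}(\bm{x})^2 ] \big)^{1/2} \in [0,1].
$$
This sequence is non-increasing, and we need only consider its non-zero terms.

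\runin{Step \#1:} {\it One more sample.}
Fix $\bm{x}$ and define $t \in [0,1]$ by $t^s = \alpha_m/4$.
Since $\pi$ is bounded below, the cone $A := \mathcal{C}(\bm{x},\frac{tr}{s\lambda})$ has $\Pi(A) \geq \kappa t^d$, where $\kappa \in (0,1]$ does not depend on $\bm{x}$ or $t$.
Split $m+1$ samples into a point $\bm{z}$ and the set $Z$ of the other $m$, and condition on $\bm{z}$.
Whatever the value of $\bm{z}$, the conditional root mean square of $p_{Z \cup \{\bm{z}\}}(\bm{x})$ is at most $\alpha_m$, because $p_{Z \cup \{\bm{z}\}} \leq p_Z$.
If $\bm{z} \in A$, then Lemma~\ref{one point} and Minkowski's inequality improve this to
$$
t^s + \sum_j w_j \alpha_m \leq \tfrac34 \alpha_m .
$$
Averaging the squares over $\bm{z}$ and taking the supremum over $\bm{x}$ gives
\begin{equation} \label{recursion}
\alpha_{m+1}^2 \leq \alpha_m^2 \big( 1 - \tfrac{7}{16} \kappa t^d \big) = \alpha_m^2 \big( 1 - \gamma \alpha_m^{d/s} \big), \qquad \gamma := \tfrac{7}{16} \, 4^{-d/s} \kappa .
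\end{equation}

\runin{Step \#2:} {\it Solving the recursion.}
Raise (\ref{recursion}) to the power $-q$, where $q := d/(2s)$, and use $(1-y)^{-q} \geq 1 + qy$ for $0 \leq y < 1$.
This gives
$$
\alpha_{m+1}^{-d/s} \geq \alpha_m^{-d/s} + q\gamma ,
\qquad \text{and so} \qquad
\alpha_m^2 \leq (1 + q\gamma m)^{-2s/d}. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{independent}]
Given $\mathcal{D}_0$, the terms $\Delta_i$ in (\ref{error}) are independent and centred, with variance at most $\int e^2 \dd\Pi$.
So $I_{m,n}$ is unbiased, and by (\ref{power}) its mean square error is at most
$$
\frac{B^2 \|f\|^2}{n-m} \int \E[ p_{\mathcal{D}_0}(\bm{x})^2 ] \, \Pi(\mathrm{d}\bm{x}).
$$
Apply Lemma~\ref{decay}.
\end{proof}

\subsection{Proofs for Non-Independent Samples}

\begin{proof}[Proof of Lemma \ref{decay chain}]
Again we may take $s \geq 1$.

\runin{Step \#1:} {\it Minorisation.}
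By (A8), choose $L \geq 1$ with $|P^L(\bm{y},A) - \Pi(A)| \leq \frac18$ for all $\bm{y}$ and all Borel sets $A$.
Given $A$ with $\Pi(A) > 0$, let $G := \{ \bm{y} : P^L(\bm{y},A) < \frac12 \Pi(A) \}$.
Reversibility gives
$$
\tfrac12 \Pi(A) \Pi(G) \geq \int_G P^L(\bm{y},A) \, \Pi(\mathrm{d}\bm{y}) = \int_A P^L(\bm{y},G) \, \Pi(\mathrm{d}\bm{y}) \geq \Pi(A) \big( \Pi(G) - \tfrac18 \big).
$$
Thus $\Pi(G) \leq \frac14$, and $P^L(\bm{y},G^c) \geq \frac58$ for every $\bm{y}$.
It follows that $P^{2L}(\bm{y},A) \geq \frac58 \cdot \frac12 \Pi(A) \geq \frac14 \Pi(A)$.

\runin{Step \#2:} {\it The same recursion.}
Define $\alpha_m$ as before, but take the supremum over initial laws as well.
Put $N := 2L+1$, $\bm{z} := \bm{x}_N$ and $Z := \{\bm{x}_{N+1},\dots,\bm{x}_{N+m}\}$.
Then $\mathbb{P}[\bm{z} \in A] \geq \frac14 \Pi(A)$ for every $A$ and, given $\bm{z}$, the set $Z$ is a run of length $m$ with initial law $P(\bm{z},\cdot)$.
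Discarding $\bm{x}_1,\dots,\bm{x}_{N-1}$ can only increase the power function.
The derivation of (\ref{recursion}) therefore yields $\alpha_{m+N}^2 \leq \alpha_m^2 (1 - \frac14 \gamma \alpha_m^{d/s})$, and hence
$$
\alpha_m^2 \leq \big(1 + \tfrac14 q\gamma \lfloor m/N \rfloor\big)^{-2s/d} \leq C m^{-2s/d}. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{dependent}]
By homogeneity we may assume that $\|f\| = 1/B$.

\runin{Step \#1:} {\it Second moments.}
Let $\ell := \lceil m/2 \rceil$ and $Z := \{\bm{x}_1,\dots,\bm{x}_\ell\}$, so that $|e| \leq p_Z \leq 1$.
For $i > m$, conditioning on $\bm{x}_1,\dots,\bm{x}_\ell$ and using (A8) gives
$$
\E[ e(\bm{x}_i)^2 ] \leq \E[ p_Z(\bm{x}_i)^2 ] \leq \E \int p_Z^2 \dd\Pi + R\rho^{m/2}.
$$
By Lemma~\ref{decay chain}, both $\E[e(\bm{x}_i)^2]$ and $\E \int e^2 \dd\Pi$ are at most $V := C m^{-2s/d}$.
In particular, $\E[\Delta_i^2] \leq 4V$.

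\runin{Step \#2:} {\it Cross terms.}
Let $m \leq i \leq j$ with $j > m$, and put $\mu := P^{j-i}(\bm{x}_i,\cdot)$.
The function $e$ is determined by $\bm{x}_1,\dots,\bm{x}_i$, so
$$
M_{ij} := \E[ \Delta_j \mid \bm{x}_1,\dots,\bm{x}_i ] = \int e \dd(\mu - \Pi).
$$
The Cauchy--Schwarz inequality for the measure $|\mu - \Pi| \leq \mu + \Pi$ gives
$$
\E[M_{ij}^2] \leq R\rho^{j-i} \, \E \int e^2 \dd(\mu + \Pi) = R\rho^{j-i} \left( \E[e(\bm{x}_j)^2] + \E \int e^2 \dd\Pi \right) \leq 2RV\rho^{j-i}.
$$
For $i > m$ it follows that $|\E[\Delta_i \Delta_j]| = |\E[\Delta_i M_{ij}]| \leq \sqrt{8R}\, V \rho^{(j-i)/2}$.
Square (\ref{error}) and sum the geometric series to obtain
$$
\E\left[ \left( I_{m,n} - \int f \dd\Pi \right)^2 \right] \leq \frac{2\sqrt{8R}}{1 - \sqrt{\rho}} \cdot \frac{V}{n-m},
$$
which is (\ref{rate}).
The choice $i = m$ gives $|\E[\Delta_j]| \leq \sqrt{2RV} \rho^{(j-m)/2}$, and summing over $j$ bounds the bias.

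Finally, let $\mathcal{D}_1$ be an independent stationary run.
For $i > m$ we then have $\E[\Delta_i] = 0$ and $\E[e(\bm{x}_i)^2] = \E \int e^2 \dd\Pi \leq V$, and Step \#2 applies unchanged to $m < i \leq j$.
\end{proof}

\end{document}
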